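# The order of vanishing of $v$-adic $L$-series of Anderson modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of vanishing at $T=1$ of the $v$-adic $L$-series of every Anderson $t$-module at every finite place $v$. This proves the Caruso–Gazda conjecture for Anderson modules and decides exactly when their $v$-adic regulators vanish. For general $t$-motives we show that the conjecture is false as stated, and we prove a corrected form.

## 1. Introduction

Let $K=\mathbb F_q(z)$, of characteristic $p$; we write $z$ for the usual $\theta$. A $t$-motive $M$ over $K$ has Euler factors $P_v(M,T)$ and an $L$-series $L(M,T)=\prod_vP_v(M,T)^{-1}\in\mathbb F_q(t)[[T]]$. Its $v$-adic $L$-series $L_v=P_vL$ is $v$-adically entire [CG].

Let $K'/K$ be a finite extension with ring of integers $R$, and put $K'_\infty=K'\otimes_K\mathbb F_q((1/z))$. An Anderson $t$-module $E$ over $R$ also has a $v$-adic $L$-series. By Lucas's class formula [Lu], $L_v(E,1)$ is a nonzero multiple of the $v$-adic regulator of Taelman's units. Deciding whether it vanishes is therefore an analogue of Leopoldt's problem. There are two conjectures.

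**(CG)** (Caruso–Gazda [CG]; for Anderson modules, [Lu, Conjecture B].) The order of $L_v/P_v$ at $T=1$ is independent of the finite place $v$.

**(L)** (Lucas [Lu].) $L_v(E,1)\ne0$ if and only if $\exp_E$ is injective on $\operatorname{Lie}_E(K'_\infty)$.

### Previous results

* Caruso, Gazda and Lucas [CGL1] proved both conjectures for Drinfeld modules over $\mathbb F_q[z]$, where the regulator is a single logarithm.
* Yu [Yu] proved that the $v$-adic Carlitz zeta value at $n\ge1$ is nonzero when $q-1\nmid n$. Anglès, Taelman and Bosser [AT] proved Leopoldt's conjecture for the Carlitz module over the $v$-th cyclotomic field.
* Lucas [Lu] proved the "only if" part of (L).
* Caruso, Gazda and Lucas [CGL2, §4.3] gave a general lower bound for the order. They showed that equality is equivalent to the injectivity of a Leopoldt-type regulator.

In general the regulator is a determinant of logarithms, so one needs algebraic independence. Matsuzuki [Ma] recently obtained such results for certain Carlitz multiple polylogarithms at places of degree one.

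### Notation

Put $k=\mathbb F_q(t)$, $C=\bar k$, $F=C(z)$, and $f^\varphi(z)=f(z^q)$. A *system* is a matrix $\Phi\in\operatorname{Mat}_r(C[z,1/(t-z)])$. Its module $N(\Phi)$ is $F^r$ with the $C$-linear operator $\tau f=\Phi f^\varphi$. For monic irreducible $v\in\mathbb F_q[z]$ put
$$P_v(\Phi,T)=\det\nolimits_C\big(1-T\tau\mid (C[z]/v)^r\big),\qquad L(\Phi,T)=\prod_vP_v(\Phi,T)^{-1}.$$
Call $v$ *good* if $\det\Phi$ vanishes at no root of $v$. We use the same notation for any matrix over $F$ without poles in $\bar{\mathbb F}_q$.

The $L$-series of a $t$-motive is that of the matrix of its maximal model [CG]. An Anderson module $E$ also gives a system $\Phi_E$ (§8).

For each $v$, extend the $v(t)$-adic absolute value to $C$. We will see that $L(\Phi,T)$ is $v$-adically meromorphic. Write $\operatorname{ord}_v(\Phi)$ for its order at $T=1$. This is the quantity in (CG).

For a module $N$, put
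$$e(N)=\dim_C\bigcup_{n}\ker\big((1-\tau)^n\mid N\otimes_FC((1/z))\big).$$
We have $e(N)\le\dim N$, because $(1-\tau)^{p^n}=1-\tau^{p^n}$ and the fixed field of $\varphi^{p^n}$ is $C$.

Extend $|\cdot|_\infty$ to $C$, and let $\|\cdot\|$ be the Gauss norm on $F$. Call $\Phi$ *contracting* if $\Phi^{[n]}=\Phi\Phi^\varphi\cdots\Phi^{\varphi^{n-1}}$ tends to $0$. Call a simple module $N(\Phi)$ *nondegenerate* if $\det\Phi\neq0$ and no positive power of $\det\Phi$ has the form $\gamma^\varphi/\gamma$ with $\gamma\in F^\times$.

### New results

Below, $N_1,N_2,\dots$ are the composition factors of $N(\Phi)$, counted with multiplicity.

**Theorem A.** *If $\Phi$ is contracting, then for every finite place $v$ we have $P_v(\Phi,1)\ne0$ and*
$$\operatorname{ord}_v(\Phi)=\sum_i e(N_i).$$

**Corollary.** *Let $E$ be any Anderson $t$-module over $R$.*

1. *Theorem A applies to $\Phi_E$. In particular (CG) holds for $E$.*
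2. *If $E$ is semisimple in the sense of §8, then (L) holds.*
3. *If $K'$ lies in a Galois extension of $K$ of degree prime to $p$, then (L) holds for every Drinfeld module over $R$.*

Here $E$ need not be abelian or uniformizable, and it may have bad reduction at $v$.

**Theorem B.** *Let $\Phi$ be a system with $\det\Phi\neq0$, for instance that of any $t$-motive over $K$.*

1. *If all $N_i$ are nondegenerate, then $\operatorname{ord}_v(\Phi)$ is the same for all good $v$ with $P_v(\Phi,1)\neq0$.*
2. *In general, $\operatorname{ord}_v(\Phi)$ is the same for all good $v$ such that no root of $P_v(\Phi,T)$ is a root of unity.*

**Theorem C.** *For every $q$, (CG) fails for some $t$-motive of rank two with everywhere good reduction. For every $q>2$, (L) fails for the Carlitz module over some separable extension of degree $q$.*

For non-contracting motives, we prove no general statement about the places that Theorem B excludes.

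### Method

In Huang's paper [Hu] (see also [HP]), a convolution $L$-series is the regulator of a tensor product, and the logarithm of that tensor product is an explicit series in products of Frobenius matrices. We show that every $L(\Phi,T)$ is a convolution with a similar regulator formula. Its logarithms are then, $v$-adically, values of Mahler functions, to which theorems of Fernandes apply.

The use of Mahler's method for function field periods is due to Denis [Den]. The unit and class modules in §3 follow Taelman [Ta] and Anglès–Tavares Ribeiro [ATR]. The use of scalars in Lemma 5 follows Hardouin [Ha], and §7 uses Serre's idea of Frobenius tori.

## 2. Reduction to a convolution

Replacing $\Phi$ by $g^{-1}\Phi g^\varphi$, with $g\in\mathrm{GL}_r(F)$, preserves $N(\Phi)$. It preserves $P_v$ if $g$ is invertible modulo $v$. It also preserves contraction, since $\varphi$ is an isometry.

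Call a matrix *normalized* if it has the form $\Psi/(\xi-z)$, where
$$\xi=t^{q^m},\qquad \Psi\in\operatorname{Mat}_r(C[z]),\qquad \det\Psi(\xi^{q^n})\ne0\quad(n\ge0).$$
This is the tensor product of the polynomial system $\Psi$ with the dual Carlitz system $1/(\xi-z)$. Call it *minimal* if there is no $y\in F^r\setminus C[z]^r$, with all finite poles in $\bar{\mathbb F}_q$, such that $\Psi y^\varphi\in C[z]^r+C[z]y$.

**Lemma 1.** *Let $\Phi$ be a system.*

1. *If $\det\Phi\ne0$, some normalized matrix has the same module and Euler factors as $\Phi$.*
2. *The composition factors on which $\tau\neq0$ have minimal normalized matrices $\Phi_i$ such that $P_v(\Phi)=\prod_iP_v(\Phi_i)$ for all but finitely many $v$, and for all good $v$. If $\Phi$ is contracting, so are the $\Phi_i$.*

*Proof.* (1) For large $m$, put $\Psi=(t-z)^{q^m}\Phi$ and $g=\prod_{i=0}^{m-1}(\xi-z^{q^i})$. Then $g$ is a unit modulo every $v$, and $g^{-1}\Phi g^\varphi=\Psi/(\xi-z)$ is normalized.

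(2) Intersecting a composition series with $C[z]^r$ gives a basis of $C[z]^r$ in which $\Phi$ is block triangular with simple blocks. The span of the image of $\tau$ is stable, so each diagonal block is zero or invertible over $F$. Discard the zero blocks and normalize the others.

Suppose a block $\Psi/(\xi-z)$ is not minimal. Then $C[z]^r+C[z]y$ is a strictly larger lattice stable under $\Psi\varphi$. In a basis of it, $\Psi$ becomes a polynomial matrix $\Psi'$ with
$$\det\Psi'=\det\Psi\cdot\gamma/\gamma^\varphi,$$
where $\gamma$ is a nonconstant polynomial with roots in $\bar{\mathbb F}_q$. The new block is normalized. The degree of the determinant drops, so this process terminates.

The factor $P_v$ can change only if $\gamma$ vanishes at a root of $v$. In that case, summing orders over the roots of $v$ shows that $\det\Psi$ vanishes at one of them, so $v$ is not good. ∎

## 3. A class formula

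In §§3–5, $\Phi=\Psi/(\xi-z)$ is normalized. Put
$$A=\frac{\Psi}{\xi-z^q},\qquad \sigma=A\varphi,\qquad \partial=\xi-z-T\Psi\varphi,\qquad \partial_1=\partial|_{T=1}.$$
Multiplication by $\xi-z$ conjugates $\tau$ into $\sigma$:
$$\partial y=(\xi-z)(1-T\tau)y=(1-T\sigma)\big((\xi-z)y\big).\tag{1}$$
For $b\in C[z]^r$, let $x_b=\sum_nT^n\sigma^nb$ and
$$\operatorname{Log}b=x_b|_{z=\xi}=\sum_{n\ge0}T^n\,\frac{\Psi(\xi)\Psi(\xi^q)\cdots\Psi(\xi^{q^{n-1}})\,b(\xi^{q^n})}{(\xi-\xi^q)\cdots(\xi-\xi^{q^n})}.$$
Extend both maps $C(T)$-linearly, and apply them to matrices column by column. By (1), $\operatorname{Log}\partial y=0$ when $y$ is polynomial in $z$.

We use Anderson's trace formula ([An]; [BP, §8.3] for general coefficients). For a polynomial matrix $\Xi=\sum_n\Xi_nz^n$ and all large $D$, it says
$$L(\Xi,T)=\det\big(1-T(\Xi_{qj-i})_{1\le i,j\le D}\big).\tag{2}$$

Let $\{f\}$ denote the part of a Laurent series in $1/z$ with negative exponents. On $z^{-1}C[[1/z]]^r$ define
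$$\Theta_1f=\{\Psi f^\varphi\}/(\xi-z).$$
For large $D$, this operator strictly increases the $1/z$-adic order on the *tail* $z^{-D}C[[1/z]]^r$. Hence $1-T\Theta_1$ is invertible on the tail, also with coefficients in $C[T]$. Let $c(T)\in1+TC[T]$ be its determinant modulo the tail. Put
$$Y=(1-T\Theta_1)^{-1}\frac{I}{\xi-z},\qquad B=\partial Y .$$
Then $cY$ has entries in $C[T][[1/z]]$, and
$$(\xi-z)Y=I+T\{\Psi Y^\varphi\}.\tag{3}$$
It follows that $B\in\operatorname{Mat}_r(C[T,1/c][z])$.

**Proposition 2.** $L(\Phi,T)=c(T)\det\operatorname{Log}B$.

*Proof.* Work over the $\infty$-adic completion of $C$, where $|\xi|>1$. Expand $\Phi=\sum_{n\ge0}\Phi_nz^n$, so that $|\Phi_n|\le a|\xi|^{-n}$ for some $a$.

A principal minor of $(\Phi_{qj-i})_{i,j\ge1}$ with block indices $i_1,\dots,i_l$ is bounded by $a^l|\xi|^{-(q-1)(i_1+\dots+i_l)}$. The same bound holds for every truncation of $\Phi$. Passing to the limit in (2) shows that $L(\Phi,T)$ is the Fredholm series of this infinite matrix, defined by its principal minors.

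Let $\mathcal B$ be the Banach space of vector series $\sum_{j\ge1}f_jz^{-j}$ converging for $|z|\ge|\xi|^q$. For $f\in\mathcal B$, the series $\{\Psi f^\varphi\}$ converges on the larger region $|z|\ge|\xi|$. Thus $\Theta_1$ is compact on $\mathcal B$, and $\lambda(f)=\{\Psi f^\varphi\}(\xi)$ is continuous. Put
$$\Theta f=\Theta_1f-\frac{\lambda(f)}{\xi-z}.$$
The identity
$$\frac{z^{-n}-\xi^{-n}}{\xi-z}=\sum_{i=1}^n\xi^{i-n-1}z^{-i}$$
shows that the matrix of $\Theta$ in the basis $z^{-j}$ is $(\Phi_{qj-i})$. Multiplicativity of Fredholm determinants [Se] gives, for small $T$,
$$L(\Phi,T)=\det(1-T\Theta)=c(T)\det\big(I+T\lambda(Y)\big).$$
The coefficients of $Y$ as a series in $T$ are rational in $z$, and $(\xi-z)Y=x_B$ by (1). Evaluating (3) at $z=\xi$ gives $I+T\lambda(Y)=\operatorname{Log}B$. ∎

We now move all algebraic causes of vanishing into the rational factor. Let $\Lambda=C[T]_{(T-1)}$ and $\varepsilon=T-1$. Write $\ell$ for length over $\Lambda$ and $\operatorname{ord}$ for order at $T=1$.

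**Proposition 3.** *Suppose $1-\tau$ is injective on $F^r$. There are $c_1\in C(T)^\times$ and $b_1,\dots,b_r\in\Lambda[z]^r$ such that*
$$L(\Phi,T)=c_1(T)\det(\operatorname{Log}b_1,\dots,\operatorname{Log}b_r),$$
*and the $b_j|_{T=1}$ are $C$-linearly independent modulo $\partial_1C[z]^r$. If $\Phi$ is contracting, then $\operatorname{ord}c_1=e(N(\Phi))$.*

*Proof.* Put $\mathcal P=\Lambda[z]^r$ and
$$\mathcal P_\infty=\Lambda\otimes_{C[T]}C[T]((1/z))^r=\mathcal P\oplus\mathcal V,$$
where $\mathcal V$ is the part with negative exponents. The map $\partial$ is injective on $\mathcal P_\infty$. Indeed, after clearing denominators, an element of its kernel is divisible by every power of $T$.

Let $H=\mathcal P/\partial\mathcal P$ and $H_\infty=\mathcal P_\infty/\partial\mathcal P_\infty$. Let $U$ and $\mathrm{Cl}$ be the kernel and cokernel of $\partial$ on $\mathcal P_\infty/\mathcal P\cong\mathcal V$. The snake lemma gives
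$$0\to U\xrightarrow{\ \partial\ } H\to H_\infty\to \mathrm{Cl}\to0.\tag{4}$$

*Step 1: units.* The map $(\xi-z)(1-T\Theta_1):\mathcal V\to\Lambda^r\oplus\mathcal V$ is injective, and its cokernel has length $\operatorname{ord}c$. It sends $f$ to $(\pi f,\{\partial f\})$, where $-\pi f$ is the coefficient of $z^{-1}$ in $f$. Hence $\pi$ embeds $U$ in $\Lambda^r$, and
$$\operatorname{ord}c=\ell(\Lambda^r/\pi U)+\ell(\mathrm{Cl}).$$
In particular $U$ is free of rank $r$. If the columns of $Y_U$ form a basis of $U$, then $Y_U=Y\,\pi(Y_U)$. Proposition 2 therefore gives
$$L(\Phi,T)=c_0\det\operatorname{Log}\partial Y_U,\qquad c_0\in C(T)^\times,\quad\operatorname{ord}c_0=\ell(\mathrm{Cl}).$$

*Step 2: torsion at infinity.* Since $\partial$ is injective,
$$H_\infty[\varepsilon^n]\cong\ker(\partial\mid\mathcal P_\infty/\varepsilon^n).$$
Put $\eta=T^{-1}-1$. An element $\sum_{i<n}y_i\eta^i$ lies in this kernel exactly when $(1-\tau)y_0=0$ and $(1-\tau)y_i=-y_{i-1}$ for $0<i<n$. So the kernel is isomorphic to $\ker(1-\tau)^n$ on $C((1/z))^r$. Thus the torsion of $H_\infty$ has length $e(N(\Phi))$.

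The same argument shows that $H$ is torsion free, because $\partial_1$ is injective on $C[z]^r$.

*Step 3: saturation.* Let $S$ be the saturation of $U$ in $H$. By (4), $S/U$ embeds in the torsion of $H_\infty$, so $S$ is free of rank $r$. Let $b_1,\dots,b_r$ represent a basis of $S$. Their reductions are independent, because $S/\varepsilon S$ injects into $H/\varepsilon H$. As $\operatorname{Log}$ factors through $H$, the asserted formula holds with
$$\operatorname{ord}c_1=\ell(\mathrm{Cl})+\ell(S/U).$$

*Step 4: the contracting case.* It suffices to show that $\mathrm{Cl}=0$, since then $S/U$ is the full torsion of $H_\infty$. By Nakayama's lemma, it suffices to show that $\partial_1$ is surjective on $C((1/z))^r/C[z]^r$.

The image contains a tail. So a linear form vanishing on the image sends $f$ to the coefficient of $z^{-1}$ in $gf$, for some polynomial row vector $g$. Put $\kappa(\sum h_nz^n)=\sum h_{qn+q-1}z^n$. Vanishing on the image means $(\xi-z)g=\kappa(g\Psi)$.

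Thus $h=(\xi-z)g$ satisfies $h=\kappa(h\Phi)$ in the Tate algebra of the unit disc. Iterating gives $h=\kappa^n(h\Phi^{[n]})$, so $\|h\|\le\|h\|\,\|\Phi^{[n]}\|\to0$. Hence $g=0$. ∎

## 4. The $v$-adic logarithms are Mahler values

Let $\delta=\deg v$. There is a unique root $\zeta$ of $v$ with $0<\rho:=|\xi-\zeta|_v<1$. Let $\mathbb D$ be the union of the closed discs of radius $\rho$ about the roots of $v$. Put
$$\hat O_v=\prod_{v(\zeta')=0}C[[z-\zeta']],\qquad \hat F_v=\hat O_v[1/v].$$
The map $\varphi$ acts on these rings and permutes their factors cyclically.

**Lemma 4.** *For $b\in C[z]^r$, the series $P_v(\Phi,T)x_b$ is entire in $T$, with values in the analytic functions on $\mathbb D$. Its Taylor coefficients at $T=1$ lie in $\hat O_v^r$ and are defined over one finite extension of $k$.*

*Proof.* The map $z\mapsto z^q$ sends $\mathbb D$ into the discs of radius $\rho^q$, which do not contain $\xi$. So $A$ is analytic on $\mathbb D$, and $\sigma$ is a bounded operator.

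Modulo $v$, the operator $\sigma$ is conjugate to $\tau$. Let $\chi$ be its characteristic polynomial there. By Cayley–Hamilton, $\chi(\sigma)b=v(z)f$ with $f$ rational and analytic on $\mathbb D$. For $n\ge0$, the coefficient of $T^{n+r\delta}$ in $P_vx_b$ is
$$\sigma^n\chi(\sigma)b=v(z)^{q^n}\sigma^nf.$$
Its norm is $O(a^n\rho^{q^n})$ for some $a$, which proves entireness.

All the coefficients are rational functions over one finite extension of $k$. Each power of $z-\zeta'$ occurs in only finitely many of them. This proves the last assertion. ∎

Lemmas 1 and 4 and Proposition 2 give the meromorphic continuation announced in §1.

Assume now that $P_v(\Phi,1)\neq0$. Then $1-\sigma$ is injective on $\hat O_v^r$, because it is injective modulo $v$ and $\sigma(v^n\hat O_v^r)\subset v^{qn}\hat O_v^r$. So $x_b^v:=x_b|_{T=1}$ is the unique solution in $\hat O_v^r$ of
$$x=b+Ax^\varphi.\tag{5}$$
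The $v$-adic value of $\operatorname{Log}b$ at $T=1$ is $\operatorname{Log}_vb:=x_b^v(\xi)$.

We use the following results.

**Theorem (Fernandes [F1], [F2, Theorems 1.1 and 1.2]).** *Let $f=(f_1,\dots,f_n)$ be convergent power series in $w$ over a finite extension of $k$. Suppose $f(w)=\Gamma(w)f(w^d)$, with $d\ge2$ and $\Gamma\in\mathrm{GL}_n(C(w))$. Let $\alpha\in C$ satisfy $0<|\alpha|_v<1$, and suppose $\Gamma(\alpha^{d^j})$ is defined and invertible for all $j\ge0$. Then:*

* **(F1)** $\operatorname{trdeg}_CC(f(\alpha))=\operatorname{trdeg}_{C(w)}C(w,f)$.
* **(F2)** *If $C(w,f)/C(w)$ is regular, every polynomial relation over $C$ among the $f_i(\alpha)$ is the specialization at $w=\alpha$ of a relation over $C[w]$ among the $f_i$.*

The case $p\mid d$ is allowed. Fernandes works over finite extensions of $\mathbb F_q(u)$ with the $1/u$-adic absolute value; we take $u=1/v(t)$.

These results apply to any finite family of solutions of (5). Take $w=z-\zeta$, $d=q^\delta$ and $\alpha=\xi-\zeta$. Then $\varphi^\delta$ is the substitution $w\mapsto w^d$. Iterating (5) $\delta$ times and adjoining the function $1$ gives a system $\Gamma$ for the components at $\zeta$. The condition on $\alpha$ holds because every $A(\xi^{q^j})$ is defined and invertible.

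Finally, (5) links the component at $\zeta'$ to the component at $\zeta'^{\,q}$ through an invertible matrix. Hence:

$(*)$ *The components of such a family at the different roots of $v$ have the same transcendence degree over $F$.*

## 5. Non-vanishing of the regulator

A *difference module* is a finite-dimensional $F$-space with a $\varphi$-semilinear operator whose matrix is invertible. Difference modules form a Tannakian category over $C$. The subcategory generated by one object has a fibre functor $\omega$ over $C$, unique up to isomorphism [Del]. Let $G$ be its group.

The group $G$ is reduced. To see this, let $\mathcal R$ be the $F$-algebra with $\varphi$-action corresponding to the regular representation $\mathcal O(G)$. It has no nonzero proper stable ideal, so it is reduced. On $\mathcal R\otimes_FC(z^{1/p^\infty})$, the map $\varphi$ is injective, and each element is sent into $\mathcal R$ by some power of $\varphi$. So this ring is reduced too, and $\mathcal R$ is geometrically reduced. The claim follows because $\mathcal R\otimes_F\bar F\cong\mathcal O(G)\otimes_C\bar F$.

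Given a difference module $(N,\sigma)$ and $b\in N$, define
$$\tilde N_b=N\oplus F,\qquad \sigma(x,a)=(\sigma x+a^\varphi b,\ a^\varphi).$$
This extension splits exactly when $b\in(1-\sigma)N$. Let $F[X]$ be the coordinate ring of the hyperplane $a=1$. It is a union of difference modules. The functor $\omega$ sends it to the coordinate ring of an affine space $\mathbb A$ with direction $\omega(N)$, on which $G$ acts affinely. Stable ideals correspond to $G$-stable ideals.

A solution of $x=b+\sigma x$ over $\hat F_v$ gives a $\varphi$-equivariant evaluation map $F[X]\to\hat F_v$.

**Lemma 5.** *Let $N$ be simple and nondegenerate. Let $b_1,\dots,b_n\in N$ be $C$-linearly independent modulo $(1-\sigma)N$. Then the ring $F[X]$ attached to $(b_j)\in N^n$ has no nonzero proper stable ideal.*

*Proof.* Let $V=\omega(N)$, and let $G_N$ be the image of $G$ in $\mathrm{GL}(V)$.

We first show that $G_N$ contains the scalars. Since $V$ is faithful and irreducible, $G_N^0$ is reductive. By nondegeneracy the character $\det$ has infinite order, so it is nontrivial on the central torus of $G_N^0$. Choose an element of that torus whose determinant has infinite order. The product of its conjugates under $G_N/G_N^0$ is central in $G_N$, hence scalar, and it has infinite order. The Zariski closure of its powers is the group of all scalars.

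The kernel $W$ of $G(C)\to G_N(C)$ is a group of translations of $\mathbb A$, so $W\subset V^n$. It is stable under $G_N(C)$, and in particular under scalars. Thus it is a subrepresentation.

Suppose $W\neq V^n$. By Schur's lemma, $W$ is killed by a nonzero map $(u_j)\mapsto\sum c_ju_j$ with $c_j\in C$. Then $G(C)$ acts through $G_N(C)$ on the affine space attached to $b=\sum c_jb_j$. A scalar different from $1$ has a unique fixed point there. As the scalar is central, this point is fixed by $G(C)$, and hence by the reduced group $G$. So $\tilde N_b$ splits, a contradiction.

Therefore $W=V^n$, and $G$ acts transitively on $\mathbb A$. The lemma follows. ∎

**Proposition 6.** *Let $\Phi$ be normalized and minimal, with $N(\Phi)$ simple and nondegenerate. Suppose $P_v(\Phi,1)\ne0$. If $b_1,\dots,b_r\in C[z]^r$ are linearly independent modulo $\partial_1C[z]^r$, then*
$$\det(\operatorname{Log}_vb_1,\dots,\operatorname{Log}_vb_r)\neq0 .$$

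*Proof.* By (1), $\partial_1F^r=(1-\sigma)F^r$. After a $C$-linear change we may assume that $b_1,\dots,b_s$ lie in this space and that $b_{s+1},\dots,b_r$ are independent modulo it.

*The last $r-s$ columns.* By Lemma 5, evaluation at $(x^v_{b_j})_{j>s}$ is injective on $F[X]$. If the component at $\zeta$ satisfied a nonzero relation, then by $(*)$ every component would satisfy one. The product of these relations would lie in the kernel, which is impossible. So by (F1), the $r(r-s)$ entries of these columns are algebraically independent over $C$.

*The first $s$ columns.* Let $b=\partial_1y$ be a nontrivial linear combination of $b_1,\dots,b_s$. Then $y\in F^r\setminus C[z]^r$, and
$$(\xi-z)y=b+\Psi y^\varphi.\tag{6}$$
Let $y_0$ be the sum of the polar parts of $y$ at points of $\bar{\mathbb F}_q$. By (6), $\Psi y_0^\varphi-(\xi-z)y_0$ has no finite poles. Minimality forces $y_0=0$.

Again by (6), a pole of $y$ at $a\ne\xi$ forces a pole at $a^q$. Since $a\notin\bar{\mathbb F}_q$, the points $a^{q^n}$ are distinct. But $y$ has at least one finite pole, and only finitely many. So $y$ has a pole at $\xi$.

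Uniqueness in (5) gives $x_b^v=(\xi-z)y$. This rational vector is therefore regular at $\xi$, and its value $\operatorname{Log}_vb$ is a nonzero element of $C^r$. Hence the first $s$ columns lie in $C^r$ and are linearly independent.

The determinant is thus a nonzero polynomial over $C$, evaluated at algebraically independent numbers. ∎

## 6. Proofs of Theorems A and B(1)

Take the $\Phi_i$ of Lemma 1(2). Then
$$L(\Phi,T)=Q(T)\prod_iL(\Phi_i,T),$$
where $Q$ is a finite product of Euler factors of $\Phi$ and the $\Phi_i$, and of their inverses.

Suppose the $N(\Phi_i)$ are nondegenerate. Then $1-\tau$ is injective on each of them, since a simple module with a nonzero fixed vector is trivial. Let $c_{1,i}$ be given by Proposition 3 for $\Phi_i$. Whenever all $P_v(\Phi_i,1)$ are nonzero, Lemma 4 and Proposition 6 give
$$\operatorname{ord}_v(\Phi)=\operatorname{ord}Q+\sum_i\operatorname{ord}c_{1,i}.\tag{7}$$
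The right side does not involve $v$. Since $P_v(\Phi)=\prod_iP_v(\Phi_i)$ at good places, this proves Theorem B(1).

Now let $\Phi$ be contracting. Then $\|\det\Phi_i\|<1$, whereas $\|\gamma^\varphi/\gamma\|=1$. So the $N(\Phi_i)$ are nondegenerate.

The matrices $\Phi$ and $\Phi_i$ are analytic on the $\infty$-adic closed unit disc, which contains $\bar{\mathbb F}_q$. Hence $\tau^n\to0$ modulo every $v$, and none of their Euler factors vanishes at $1$. So (7) holds for every $v$, with $\operatorname{ord}Q=0$ and $\operatorname{ord}c_{1,i}=e(N(\Phi_i))$. Composition factors with $\tau=0$ have $e=0$. This proves Theorem A. ∎

## 7. Proof of Theorem B(2)

Normalize $\Phi$ by Lemma 1(1). Let $v$ range over the places in the statement. Apply Proposition 2, and clear denominators so that $B\in\operatorname{Mat}_r(C[T,z])$. It suffices to show that the order of $\det\operatorname{Log}B$ is independent of $v$.

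Fix $n$. Let $N=\operatorname{Mat}_r(F)\otimes_C C[T]/\varepsilon^n$, with the operator $T\sigma$, and let $b\in N$ be the class of $B$. By Lemma 4, the expansion $x^v$ of $x_B$ modulo $\varepsilon^n$ solves $x=b+T\sigma x$ over $\hat O_v$. The discussion in §4 applies to it.

The first $n$ Taylor coefficients of $\det\operatorname{Log}B$ are fixed polynomials in the coordinates of $x^v(\xi)$. We show that the ideal of relations of $x^v(\xi)$ over $C$ is independent of $v$. Attach $G$, $\mathbb A$ and $F[X]$ to $\tilde N_b$ as in §5.

*Frobenius elements.* Let $O_v$ be the semilocal ring of $C[z]$ at the roots of $v$. Call an $O_v$-lattice in a difference module *good* if the operator has an invertible matrix over $O_v$ in a basis of the lattice.

Since $v$ is good, $\tilde N_b$ has a good lattice. Good lattices pass to sums, duals, tensor products and subquotients. Morphisms preserve them: a fixed vector has no pole with respect to a good lattice, because $\varphi$ multiplies the largest pole order by $q$.

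So the fibre of the good lattice at $\zeta$ is a fibre functor, which we identify with $\omega$. The $\delta$-th power of the operator defines an element $g_v\in G(C)$. It fixes the point $a_v=x^v(\zeta)\in\mathbb A$. By hypothesis, the linear part of $g_v$ has no eigenvalue that is a root of unity.

*Tori.* In characteristic $p$, some positive power of $g_v$ is semisimple and lies in $G^0$, hence in a maximal torus. That power has $a_v$ as its only fixed point. So $a_v$ is the unique fixed point of the torus.

Maximal tori are conjugate under $G^0$. Their fixed points therefore form a single $G^0$-orbit $\Omega$, which is $G$-stable. The prime ideal of $\bar\Omega$ corresponds to a stable ideal $\mathfrak I\subset F[X]$ that does not depend on $v$. It is absolutely prime, because $\omega$ and the forgetful functor become isomorphic over $\bar F$.

*Relations.* Let $J\subset F[X]$ be a difference submodule. Evaluation at $x^v$ is a fixed vector in the completed good lattice of $J^*$. If this vector vanishes at $\zeta$, it is zero, because $\varphi$ multiplies orders by $q$.

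So $J$ vanishes at $x^v$ exactly when $\omega(J)$ vanishes at $a_v$. As $\omega(J)$ is $G$-stable, this means $J\subset\mathfrak I$. Thus $\mathfrak I$ is the kernel of $F[X]\to\hat F_v$.

This kernel is the intersection of the prime kernels of the components, so it equals one of them. By $(*)$ it equals each of them. Hence the component at $\zeta$ generates a regular extension of $F$. By (F2), the ideal of relations of $x^v(\xi)$ is the specialization of $\mathfrak I\cap C[z,X]$ at $z=\xi$, which is independent of $v$. Since $n$ was arbitrary, the theorem follows. ∎

## 8. Anderson modules: proof of the Corollary

**(1)** Let $E$ have dimension $d$, and identify $R^d$ with $\mathbb F_q[z]^n$. The action of $t$ becomes
$$E_t=\sum_{i=0}^sE_i\varphi^i,\qquad E_i\in\operatorname{Mat}_n(\mathbb F_q[z]),$$
with $s\geq 1$ and $E_0-z$ nilpotent. Put $D_i=(t-E_0)^{-1}E_i$. Let $\Phi_E$ be the block companion matrix of
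$$\tau(f_1,\dots,f_s)=\Big(\sum_{i=1}^sD_if_i^\varphi,\ f_1^\varphi,\ \dots,\ f_{s-1}^\varphi\Big).$$
Taking a Schur complement gives
$$P_v(\Phi_E,T)=\frac{\det\big(t-\sum_iT^iE_i\varphi^i\mid (R/v)^d\big)}{\det\big(t-E_0\mid (R/v)^d\big)}.$$
Up to renaming the variables, this is the inverse of the local factor in [Lu]. Hence $L_v(E,T)=P_v(\Phi_E,T)L(\Phi_E,T)$.

Since $\|D_i\|<1$, the matrix $\Phi_E$ is integral for the Gauss norm and reduces to a constant nilpotent matrix. So it is contracting, and Theorem A applies.

**(2)** Let $N_E\subset k(z)^{ns}$ be the span of the image of $\tau^m$ for large $m$. Call $E$ *semisimple* if $N_E$ is a direct sum of simple $\tau$-stable $k(z)$-subspaces. On the quotient by $N_E$ the operator $\tau$ is nilpotent. That quotient therefore affects neither $e(N(\Phi_E))$ nor $\sum_ie(N_i)$.

The invariant $e$ can be computed over any coefficient field $k'\subset C$ over which the module is defined. Indeed, expand a solution of $(1-\tau)^my=0$ along a $k'$-basis of $C$. Its components are solutions over $k'$. Only finitely many are nonzero, since solutions form a finite-dimensional space and so are determined by finitely many coefficients.

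Suppose $E$ is semisimple. Choose a finite extension $k'/k$ over which a composition series of $N_E\otimes F$ is defined. Regarded over $k(z)$, the module $N_E\otimes_kk'$ is a sum of copies of $N_E$, so the series splits over $k(z)$. Since $k'((1/z))=k'(z)\otimes_{k(z)}k((1/z))$, we obtain
$$\sum_ie(N_i)=e(N(\Phi_E)).$$
By Theorem A, $L_v(E,1)=0$ if and only if $\tau$ has a nonzero fixed vector $y\in k((1/z))^{ns}$.

Such a $y$ has a common denominator in $\mathbb F_q[t]$. To see this, let $y'$ be a sufficiently long finite truncation of $y$. Then $y=\lim_m\tau^my'$, and $\Phi_E$ has entries in $\mathbb F_q[t]((1/z))$.

Up to scaling, fixed vectors therefore correspond to solutions $f=\sum_if_it^i\in\mathbb F_q[t]((1/z))^n$ of $E_tf=tf$. These are the sequences in $E(K'_\infty)$ with
$$f_i\to0,\qquad E_tf_0=0,\qquad E_tf_{i+1}=f_i.$$
They are exactly Anderson's sequences $f_i=\exp_E(E_0^{-i-1}\lambda)$, where $\lambda\in\operatorname{Lie}_E(K'_\infty)$ and $\exp_E\lambda=0$. The inverse map is $\lambda=E_0^{i+1}\log_Ef_i$ for large $i$. This proves (L).

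**(3)** Let $E$ be a Drinfeld module, and let $K''\supset K'$ be the given Galois extension. Then $N_E\otimes_{K(t)}K''(t)$ is the direct sum of the duals of the rational $t$-motives of the conjugates of $E$.

Each of these motives is simple, because a nonzero left ideal of $K''[\tau]$ has finite codimension. Averaging projectors over $\operatorname{Gal}(K''/K)$ shows that $N_E$ is semisimple. Now apply (2). ∎

## 9. Proof of Theorem C

**A counterexample to (CG).** Put $u=t/(t-z)$ and
$$\Phi=\begin{pmatrix}1+u&-1\\1&0\end{pmatrix}.$$
This defines a $t$-motive. Since $\det\Phi=1$, the standard lattice is its maximal model, and it has good reduction everywhere.

Take $v=z$, so that the absolute value is $t$-adic. At $z=0$ we have $u=1$, so $P_v=(1-T)^2$.

At every nonzero point of $\bar{\mathbb F}_q$ we have $u\equiv0\pmod t$. Thus all other Euler factors reduce modulo $t$ to those of the constant matrix $\Phi_0=\Phi|_{u=0}$. In characteristic $p$,
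$$\prod_{v'\ne z}(1-X^{\deg v'})^{-1}=\frac{1-X}{1-qX}=1-X.$$
Applying this to the eigenvalues of $T\Phi_0$ gives
$$L_v(T)\equiv\det(1-T\Phi_0)=1-T+T^2\pmod t .$$
Since $L_v$ is entire, $L_v(1)\equiv1\pmod t$. Hence $\operatorname{ord}_v(\Phi)=-2$.

For $w=z-1$ we have $P_w(1)=-1/(t-1)\neq0$, and $L_w$ is entire. Hence $\operatorname{ord}_w(\Phi)\ge0$, and (CG) fails.

**A counterexample to (L).** Let $q>2$, and let $E$ be the Carlitz module over the integers of
$$K'=K(y),\qquad y^q+zy=z^{q+1}.$$
At infinity $\deg y=(q+1)/q$, so $K'/K$ has degree $q$ and is totally ramified there. Nonzero Carlitz periods have degree in $\frac q{q-1}+\mathbb Z$, which does not meet $\frac1q\mathbb Z$. So $\exp_E$ is injective on $K'_\infty$.

The Frobenius sends $y^j$ to $(z^{q+1}-zy)^j$. Filtering by the degree in $y$ shows that the composition factors of $N(\Phi_E)$ are
$$N_j=N\!\left(\frac{(-z)^j}{t-z}\right),\qquad 0\le j<q .$$
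A fixed vector of $N_j\otimes C((1/z))$ with leading exponent $a$ requires $a=j-1+qa$. This forces $j=1$. For $j=1$, the product $\prod_{n\ge0}(1-t/z^{q^n})^{-1}$ is a fixed vector.

Thus $\sum_je(N_j)=1$. By Theorem A, $L_v(E,T)$ has a simple zero at $T=1$ for every $v$, and (L) fails. ∎
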